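# A short proof of the strong $L^2$ semiclassical limit for Wigner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Athanassoulis and Paul proved that a Wigner function with $H^1$ initial datum, and its Gaussian smoothing, stay within $O(\sqrt\varepsilon\,e^{Ct})$ of solutions of the Liouville equation in $L^2$. We prove this in about a page, using Plancherel's theorem, Duhamel's formula and Gronwall's lemma. The proof needs only $V\in W^{2,\infty}$. It gives explicit constants and, for the smoothed function, the optimal growth exponent. That exponent is at least as good as the one originally stated, except for a range of one-dimensional potentials where we show that the original statement fails.

## 1. Setting and previous results

Write $z=(x,p)\in\mathbb R^{2n}$, and let $\|\cdot\|$ be the norm of $L^2(\mathbb R^{2n})$. For a function $q(x,y)$, let $q(x,D)$, with $D=-i\nabla_p$, be the operator that becomes multiplication by $q(x,y)$ under the Fourier transform $p\to y$. Here $x$ is only a parameter, so Plancherel's theorem gives

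$$
|q(x,y)|\le c|y|\quad\Longrightarrow\quad \|q(x,D)f\|\le c\,\|\nabla_pf\|. \tag{1}
$$

Let $V$ be a real potential. The Wigner function of a state evolving under $-\frac{\varepsilon^2}{2}\Delta+V$ solves

$$
\partial_tW+p\cdot\nabla_xW=i\,a(x,D)W,\qquad
a(x,y)=\frac{V(x+\frac{\varepsilon y}{2})-V(x-\frac{\varepsilon y}{2})}{\varepsilon}, \tag{2}
$$

with $W(0)=W_0$.

For a potential $U$ with Lipschitz gradient, put $b_U(z)=(p,-\nabla U(x))$. The flow $\phi_t$ of $b_U$ preserves volume. The Liouville equation $\partial_t\rho+b_U\cdot\nabla\rho=0$ is therefore solved by the unitary group $E_U(t)f=f\circ\phi_{-t}$.

Fix $\alpha,\beta>0$. Let $\Phi f=G*f$, where $G$ is the centred Gaussian probability density with variance $\alpha^2\varepsilon$ in each $x_j$ and $\beta^2\varepsilon$ in each $p_j$. Then $\Phi W$ is the smoothed Wigner function. The Husimi function is the case $\alpha\beta=1/2$.

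### The theorem of Athanassoulis and Paul

Statements and numbering from [1] refer to the arXiv version of February 2010. With $\hat V(S)=\int e^{-2\pi iS\cdot x}V(x)\,dx$, put

$$
M_0=\int|\hat V|(1+|S|^2)\,dS,\qquad M_2=\int|\hat V||S|^2\,dS,\qquad \mu=n\pi\max\{1,M_2\}.
$$

The paper [1] uses the variable $k=p/2\pi$, which changes norms only by fixed factors. Its smoothing parameters $\sigma_x,\sigma_k$ correspond to $\alpha^2=\sigma_x^2/4\pi$ and $\beta^2=\pi\sigma_k^2$. Its potential $\widetilde V_1$ is the convolution of $V$ with a centred Gaussian of variance $\gamma^2\varepsilon$ in each coordinate, where $\gamma$ depends only on $n,\sigma_x,\sigma_k$. Set

$$
\rho(t)=E_V(t)W_0,\qquad \rho_1(t)=E_{\widetilde V_1}(t)\Phi W_0 .
$$

The main theorem [1, Theorem 1.2] assumes $M_0<\infty$, some further conditions on $\hat V$ and on all derivatives of $\widetilde V_1$, and

$$
\delta_\varepsilon:=\sqrt\varepsilon\,\|W_0\|_{H^1}/\|W_0\|\longrightarrow0\qquad(\varepsilon\to0).
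$$

It asserts that, for $0\le t\le T$ and with $C=C(n,\sigma_x,\sigma_k,M_0)$,

$$
\|\rho_1(t)-\Phi W(t)\|\le C\sqrt\varepsilon\,Te^{\mu T}\|W_0\|_{H^1}, \tag{A}
$$

$$
\|\rho(t)-W(t)\|\le C\big(\sqrt\varepsilon(1+T)\|W_0\|_{H^1}+\varepsilon T\|W_0\|\big)e^{\mu T}, \tag{B}
$$

and, as $\varepsilon\to0$,

$$
\frac{\|\rho_1(t)-\Phi W(t)\|}{\|\Phi W_0\|}\le C\delta_\varepsilon Te^{\mu T},\qquad
\frac{\|\rho(t)-W(t)\|}{\|W_0\|}\le C\delta_\varepsilon(1+T)e^{\mu T}. \tag{C}
$$

The proof in [1] introduces a second quantum evolution with a mollified potential. It continues the smoothed Wigner function to complex arguments and expands its equation in an infinite Taylor series. The series is summed using Stirling and Gamma-function estimates, with the mollification tuned to make it converge. I know of no other proof under these hypotheses.

### Related work

The weak limit is treated by Lions and Paul [9]. Golse and Paul [7] obtain rates for $C^{1,1}$ potentials in weak distances.

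In $L^2$, simpler arguments are known when there is more regularity.

- Pulvirenti [10] and Filbet and Golse [6] obtain higher-order errors for smoother potentials and data.
- For the Hartree equation, [3] uses the Husimi function without the infinite series. It assumes $H^3$ data and four moments of the Fourier transform of the interaction.
- Lafleche and Saffirio [8], and Chong, Lafleche and Saffirio [4], use the Taylor remainder of the potential. In [4] it is bounded by $C\varepsilon\|\nabla^2V\|_\infty\|\nabla_p^2\rho\|$.
- The $L^2$ result for rough potentials in [2] assumes an $H^2$ bound on a classical solution.

All of these use at least two derivatives of a solution. If $V$ has only two bounded derivatives, $\rho(t)$ need not lie in $H^2$ even for smooth data. Regularizing the initial datum therefore does not reduce (A) and (B) to these results.

## 2. What is new

Let $V\in W^{2,\infty}(\mathbb R^n)$ be real. Choose any $\lambda>0$ with $\operatorname{Lip}(\nabla V)\le\lambda^2$, and put

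$$
N(f)=\|\nabla_xf\|+\lambda\|\nabla_pf\|,\qquad
C_K=\sqrt n\,(\alpha\lambda+\beta)+\frac{\lambda}{4\beta}+\frac K\lambda .
$$

**Theorem 1.** *Let $\varepsilon>0$ and $W_0\in H^1$. Let $U$ be a real potential with Lipschitz gradient and $\|\nabla U-\nabla V\|_\infty\le K\sqrt\varepsilon$. Then, for all $t\ge0$,*

$$
\|\Phi W(t)-E_U(t)\Phi W_0\|\le C_K\sqrt\varepsilon\;\frac{e^{\lambda t}-1}{\lambda}\,N(W_0), \tag{3}
$$

$$
\|W(t)-E_V(t)W_0\|\le \frac{2C_0}{\lambda}\sqrt\varepsilon\;e^{\lambda t}N(W_0). \tag{4}
$$

**Corollary 2.** *If $M_0<\infty$, then (A) and (B) hold with exponent $\Lambda=\max\{\mu,\,2\pi\sqrt{M_2}\}$ in place of $\mu$. So does (C) if $\delta_\varepsilon\to0$. No further condition on $V$ is needed.*

One has $\Lambda=\mu$ unless $n=1$ and $\frac14<M_2<4$. Outside this range, Corollary 2 is the theorem of [1] as stated, under weaker hypotheses.

Inside this range the stated theorem needs correction: Section 4 shows that (A) is false with any exponent below $\Lambda$. The cause is a lost factor of 2. In the proof of [1, Theorem 2.2], the coefficient $2\pi$ of the differentiated equation becomes $\pi$ in the resulting differential inequality. With the factor restored, the exponent in [1] is $2\mu\ge\Lambda$. I do not decide whether (B) and its relative form hold with exponent $\mu$ in this range.

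**Source of the simplification.** We split off the Liouville operator first and smooth afterwards. The quantum remainder is $\varepsilon$ times two derivatives of $W$. The Gaussian absorbs one derivative at the cost $\varepsilon^{-1/2}$, and it commutes with transport up to $O(\sqrt\varepsilon)$. No closed equation for $\Phi W$ is needed. This removes the analytic continuation, the series and the second quantum evolution. No regularity of a Liouville solution is used either.

The separate ingredients are known. Passing through $\Phi W$ is the idea of [1]. Step 1 below is the first-order case of the regularity argument in [10, 1]. The remainder bound (6) is the one used in [8, 4]. The term $F_2$ is a Friedrichs commutator, as in DiPerna and Lions [5]. Each is proved where it is used.

Section 3 contains the whole proof. Sections 4 and 5 are complements.

## 3. The proof

### Step 1. One derivative propagates

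For fixed $\varepsilon$, the function $a$ is real, and $a$ and $\nabla_xa$ are bounded. So $ia(x,D)$ is skew-adjoint on $L^2$ and bounded on both $L^2$ and $H^1$. The substitution $x\to x+tp$ turns (2) into a linear ordinary differential equation in either space, with strongly continuous bounded operators as coefficients. Hence the propagator of (2) is unitary on $L^2$, Duhamel's formula holds there, and $W\in C(\mathbb R;H^1)$.

Differentiate (2). Then $\nabla_pW$ solves (2) with source $-\nabla_xW$, and $\nabla_xW$ solves (2) with source $i(\nabla_xa)(x,D)W$. Since $|\nabla_xa|\le\lambda^2|y|$, Duhamel's formula and (1) give

$$
\|\nabla_pW(t)\|\le\|\nabla_pW_0\|+\int_0^t\|\nabla_xW\|\,ds,\qquad
\|\nabla_xW(t)\|\le\|\nabla_xW_0\|+\lambda^2\int_0^t\|\nabla_pW\|\,ds .
$$

Thus $N(W(t))\le N(W_0)+\lambda\int_0^tN(W(s))\,ds$. By Gronwall's lemma,

$$
N(W(t))\le e^{\lambda t}N(W_0). \tag{5}
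$$

### Step 2. The smoothed function almost solves the Liouville equation

Put

$$
r(x,y)=a(x,y)-y\cdot\nabla V(x)=\int_{-1/2}^{1/2}y\cdot\big[\nabla V(x+s\varepsilon y)-\nabla V(x)\big]\,ds .
$$

Then (2) reads

$$
\partial_tW+b_V\cdot\nabla W=i\,r(x,D)W,\qquad |r(x,y)|\le\tfrac14\lambda^2\varepsilon|y|^2. \tag{6}
$$

Convolving with $G$ gives $(\partial_t+b_U\cdot\nabla)\Phi W=F_1+F_2$, where

$$
F_1=i\,\Phi\,r(x,D)W,\qquad
F_2(z)=\int G(z')\,\big[b_U(z)-b_V(z-z')\big]\cdot(\nabla W)(z-z')\,dz' .
$$

The operator $\Phi$ is the multiplier $e^{-\beta^2\varepsilon|y|^2/2}$ followed by a convolution in $x$, which is a contraction. Since $\beta\sqrt\varepsilon\,|y|\,e^{-\beta^2\varepsilon|y|^2/2}\le1$, (1) and (6) give

$$
\|F_1\|\le\frac{\lambda^2}{4\beta}\sqrt\varepsilon\,\|\nabla_pW\| .
$$

The bracket in $F_2$ equals $\big(p',\,\nabla V(x-x')-\nabla U(x)\big)$. Its second component has length at most $\lambda^2|x'|+K\sqrt\varepsilon$. Also

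$$
\int G\,|x'|\,dz'\le\alpha\sqrt{n\varepsilon},\qquad \int G\,|p'|\,dz'\le\beta\sqrt{n\varepsilon}. \tag{7}
$$

So Minkowski's inequality gives

$$
\|F_2\|\le\sqrt\varepsilon\,\Big(\sqrt n\,\beta\,\|\nabla_xW\|+(\sqrt n\,\alpha\lambda^2+K)\|\nabla_pW\|\Big).
$$

Adding the two bounds,

$$
\|F_1+F_2\|\le C_K\sqrt\varepsilon\,N(W). \tag{8}
$$

### Step 3. Integration along trajectories

The function $\Phi W$ is $C^1$ in $(t,z)$, because $G$ is a Schwartz function and both $W$ and $(1+|p|)^{-1}\partial_tW$ lie in $C(\mathbb R;L^2)$. Integrating along the flow of $b_U$ gives

$$
\Phi W(t)-E_U(t)\Phi W_0=\int_0^tE_U(t-s)(F_1+F_2)(s)\,ds .
$$

Since $E_U$ is unitary, (8) and (5) prove (3).

Next, $\|f-f(\cdot-z')\|\le|x'|\,\|\nabla_xf\|+|p'|\,\|\nabla_pf\|$. Together with (7), this gives

$$
\|f-\Phi f\|\le\lambda^{-1}C_0\sqrt\varepsilon\,N(f). \tag{9}
$$

Now use (9), (5), and (3) with $U=V$:

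$$
\begin{aligned}
\|W(t)-E_V(t)W_0\|
&\le\|W(t)-\Phi W(t)\|+\|\Phi W(t)-E_V(t)\Phi W_0\|+\|\Phi W_0-W_0\|\\
&\le\lambda^{-1}C_0\sqrt\varepsilon\,\big[e^{\lambda t}+(e^{\lambda t}-1)+1\big]N(W_0).
\end{aligned}
$$

This is (4). ∎

### Proof of Corollary 2

Fourier inversion gives $V\in W^{2,\infty}$ and $\operatorname{Lip}(\nabla V)\le4\pi^2M_2\le\Lambda^2$. So we may take $\lambda=\Lambda$, which lies between $\pi$ and $2n\pi\max\{1,M_0\}$. As in (7),

$$
\|\nabla\widetilde V_1-\nabla V\|_\infty\le\Lambda^2\gamma\sqrt{n\varepsilon}.
$$

Since $e^{\lambda t}-1\le\lambda te^{\lambda t}$, estimate (3) with $U=\widetilde V_1$ gives (A). Estimate (4) gives (B) in the stronger form

$$
\|\rho(t)-W(t)\|\le C\sqrt\varepsilon\,e^{\Lambda T}\|W_0\|_{H^1}.
$$

The constants depend only on $n,\sigma_x,\sigma_k,M_0$. Finally, (9) gives $\|\Phi W_0\|\ge(1-C\delta_\varepsilon)\|W_0\|\ge\frac12\|W_0\|$ for small $\varepsilon$, and (C) follows by division. ∎

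## 4. The exponent in (3) cannot be lowered

Let $n=1$, $\lambda>0$ and $V(x)=\lambda^2e^{-x^2/2}$. Its Fourier transform is a positive Gaussian. Hence $V$ satisfies all the hypotheses of [1], and

$$
4\pi^2M_2=-V''(0)=\lambda^2=\operatorname{Lip}(V').
$$

If $\frac14<M_2<4$, then $\mu<\lambda=\Lambda$. The next proposition therefore refutes (A) for every such value of $M_2$.

**Proposition 3.** *Let $0\le\kappa<\lambda$. There are $\varepsilon_j\le e^{-j}$ and Gaussian data $W_0=W_0^{(j)}$ of norm $1$ such that, as $j\to\infty$,*

$$
\sqrt{\varepsilon_j}\;j\,e^{\kappa j}\|W_0\|_{H^1}\to0,\qquad
\liminf\|\rho_1(j)-\Phi W(j)\|\ge1 .
$$

The hyperbolic point at the origin squeezes $\rho_1$ to a width far below $\sqrt\varepsilon$. This makes it almost orthogonal to $\Phi W$, whatever $W$ is.

*Proof.* Let $S_hg=h^{-1}g(\cdot/h)$, a unitary map of $L^2(\mathbb R^2)$. Then $\Phi=S_{\sqrt\varepsilon}\Phi_1S_{\sqrt\varepsilon}^{-1}$, where $\Phi_1$ is a Fourier multiplier with a fixed Gaussian symbol $\chi$, and $\chi(0)=1$.

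Let $L_t$ be the linear flow of the field $(p,\lambda^2x)$. Its eigenvalues are $e^{\pm\lambda t}$. Fix $\nu\in(\kappa,\lambda)$ and set

$$
f(z)=\pi^{-1/2}e^{-|z|^2/2},\qquad f_j=S_{e^{\nu j}}f,\qquad g_j=f_j\circ L_{-j},\qquad W_0=S_{\sqrt\varepsilon}f_j .
$$

The datum $W_0$ is a Gaussian of variance greater than $\varepsilon/2$. It is thus a positive multiple of the Wigner function of a thermal state of the harmonic oscillator.

The function $f$ is its own unitary Fourier transform. For all $\zeta$ off one line, $|e^{-\nu j}L_{-j}^{\mathsf T}\zeta|\to\infty$. By dominated convergence,

$$
\begin{aligned}
\|\Phi_1f_j-f_j\|^2&=\int\big(1-\chi(e^{-\nu j}\zeta)\big)^2f(\zeta)^2\,d\zeta\to0,\\
\|\Phi_1g_j\|^2&=\int\chi\big(e^{-\nu j}L_{-j}^{\mathsf T}\zeta\big)^2f(\zeta)^2\,d\zeta\to0.
\end{aligned} \tag{10}
$$

Fix $j$ and let $\varepsilon\to0$. The function $u_j=S_{\sqrt\varepsilon}^{-1}\rho_1(j)$ is $\Phi_1f_j$ transported for time $j$ by the field

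$$
\big(p,\,-\varepsilon^{-1/2}\widetilde V_1'(\sqrt\varepsilon\,x)\big).
$$

The potential $\widetilde V_1$ is even, $|\widetilde V_1''|\le\lambda^2$, and $\widetilde V_1''\to V''$ uniformly. So these fields are uniformly Lipschitz and converge locally uniformly to $(p,\lambda^2x)$. Hence $u_j\to(\Phi_1f_j)\circ L_{-j}$ pointwise. The convergence also holds in $L^2$, because these functions and their limit have the same norm.

Choose $\varepsilon_j\le\min\{e^{-j},e^{-2\nu j}\}$ so that this $L^2$ distance is at most $1/j$. By (10), $\|u_j-g_j\|\to0$, and therefore

$$
\|\rho_1(j)\|\to1,\qquad \|\Phi\rho_1(j)\|\to0 .
$$

Since $\Phi$ is self-adjoint and $\|W(j)\|=1$,

$$
\|\rho_1(j)-\Phi W(j)\|^2\ge\|\rho_1(j)\|^2-2\|\Phi\rho_1(j)\|\to1 .
$$

Finally, $\sqrt{\varepsilon_j}\,\|W_0\|_{H^1}\le Ce^{-\nu j}$. This proves the first claim and shows that $\delta_{\varepsilon_j}\to0$. ∎

## 5. The Sobolev versions

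The two companion results [1, Theorems 1.3 and 1.4] also follow from (6). Let $Q(t)$ be the propagator of (2), and write $E=E_V$.

**Theorem 4.** *Let $m\ge1$ be an integer and $V\in W^{m+1,\infty}$. Then $Q(t)-E(t)$ has norm at most $C\sqrt\varepsilon\,e^{m\lambda|t|}$ from $H^m$ to $H^{m-1}$, and from $H^{1-m}$ to $H^{-m}$. The constant depends only on $n,m,\lambda$ and $\|V\|_{W^{m+1,\infty}}$.*

*Proof.* The adjoint of $Q(t)-E(t)$ is $Q(-t)-E(-t)$, and the reflection $p\to-p$ reverses time in both equations. So it suffices to prove the first claim for $t\ge0$. For $m=1$ it is (4). Let $m\ge2$.

The formulas for $a$ and $r$ give

$$
|\nabla_x^ja|\le C|y|\quad(j\le m),\qquad |\nabla_x^jr|\le C\varepsilon|y|^2\quad(j\le m-1). \tag{11}
$$

As in Step 1, $W\in C(\mathbb R;H^m)$. The full tensor $\nabla_x^j\nabla_p^{m-j}W$ solves (2) with a source consisting of:

- $m-j$ terms from $p\cdot\nabla_x$, each of norm $\|\nabla_x^{j+1}\nabla_p^{m-j-1}W\|$;
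- $j$ terms with one derivative on $a$, each of norm at most $\lambda^2\|\nabla_x^{j-1}\nabla_p^{m-j+1}W\|$;
- terms with at least two derivatives on $a$, of total norm at most $C\|W\|_{H^{m-1}}$.

Thus $N_m=\max_{0\le j\le m}\lambda^{-j}\|\nabla_x^j\nabla_p^{m-j}W\|$ satisfies

$$
N_m(t)\le N_m(0)+\int_0^t\big(m\lambda N_m+C\|W\|_{H^{m-1}}\big)\,ds .
$$

Induction and Gronwall's lemma give $\|Q(t)\|_{H^l\to H^l}\le Ce^{l\lambda t}$ for $0\le l\le m$, uniformly in $\varepsilon$. Letting $\varepsilon\to0$ in (4) and using weak lower semicontinuity gives the same bounds for $E(t)$.

So $u=W(t)-E(t)W_0$ satisfies $\|u\|_{H^m}\le Ce^{m\lambda t}\|W_0\|_{H^m}$.

The function $W$ is locally $H^1$ in $(t,z)$, and the flow is $C^1$. We may therefore integrate (6) along trajectories:

$$
u=\int_0^tE(t-s)\,i\,r(x,D)W(s)\,ds .
$$

By (11), $r(x,D)$ has norm at most $C\varepsilon$ from $H^m$ to $H^{m-2}$. Hence $\|u\|_{H^{m-2}}\le C\varepsilon e^{m\lambda t}\|W_0\|_{H^m}$. The inequality $\|u\|_{H^{m-1}}^2\le C\|u\|_{H^{m-2}}\|u\|_{H^m}$ finishes the proof. ∎

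The exponents in the Sobolev theorems of [1] are

$$
D(m,n)=(1+n^{m+1}m!)\,\pi I_m,\qquad I_m=\max\Big\{1,\int|\hat V|\big(|S|+|S|^{m+1}\big)\,dS\Big\}.
$$

We may take $\lambda=D(m,n)/m$, since this is at least $2\pi\sqrt{M_2}$. Indeed, $I_m\ge\sqrt{M_2}$, and $1+n^{m+1}m!\ge2m$ unless $(m,n)=(2,1)$. In that case, $I_2\ge\sqrt{2M_2}$ and $3\sqrt2>4$.

For $\ell\ge1$, assumption A1($\ell$) of [1] gives $V\in W^{\ell+2,\infty}$. Theorem 4 then yields, for $0\le t\le T$,

$$
\begin{aligned}
\|W(t)-\rho(t)\|_{H^{-\ell}}&\le C\sqrt\varepsilon\,e^{D(\ell,n)T}\|W_0\|_{H^{1-\ell}},\\
\|W(t)-\rho(t)\|_{H^{\ell}}&\le C\sqrt\varepsilon\,e^{D(\ell+1,n)T}\|W_0\|_{H^{\ell+1}} .
\end{aligned}
$$

The first right-hand side is one of the terms in the bound of [1, Theorem 1.3]. The second estimate implies [1, Theorem 1.4] for $\varepsilon\le1$, because $e^{DT}\le1+DTe^{DT}$.
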